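\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Resonance widths for the relativistic Stark effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirac operator $H(F)=\alpha\cdot D+\beta+V-Fx_3$ on $\R^3$, where $V$ is a sum of Coulomb potentials outside a ball and $F>0$ is small. Every eigenvalue $E\in(-1,1)$ of $H(0)$ turns into resonances. We show that their widths are sums of two terms, one for each continuum, with explicit prefactors and with exponents $S_\pm/F$, where $S_\pm=\arccos(\pm E)\mp E\sqrt{1-E^2}$. For $V=-Z/|x|$ and any $0<Z<1$, this gives an asymptotic equivalent of the width of every resonance issued from every level. For the ground state, with $\gamma=\sqrt{1-Z^2}$,
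$$
-2\Im z\sim\frac{F\,(4Z^3/F)^{2\gamma}}{2\Gamma(2\gamma+1)\arcsin Z}\,
\exp\Big(2Z\arcsin Z-\frac{\arcsin Z-Z\gamma}{F}\Big),
$$
as predicted by Popov, Mur and Karnakov. We also prove a Bender--Wu formula for the perturbation series of this state, which shows that the series diverges.
\end{abstract}

\maketitle

\section{Introduction}

In units where $\hbar$, the speed of light and the electron mass equal $1$, an electron subject to fixed nuclei and to a constant electric field is described by the operator
$$
H(F)=H_0-Ft,\qquad H_0=\cD+V,\qquad \cD=\alpha\cdot D+\beta,
$$
on $L^2(\R^3;\C^4)$. Here $x=(y,t)\in\R^2\times\R$, $D=-i\nabla$, $\alpha_1,\alpha_2,\alpha_3,\beta$ are the Dirac matrices, and $F>0$ is the small parameter. We assume that $V\in L^2_{\rm loc}(\R^3)$ is real and that, for some $R_0\ge1$ and finitely many points with $|x_j|<R_0$,
\begin{equation}\label{assV}
V(x)=-\sum_j\frac{Z_j}{|x-x_j|}\quad\text{for }|x|\ge R_0 .
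\end{equation}
We put $Z=\sum_jZ_j$. The operator $H_0$ is any self-adjoint extension of $\cD+V$ defined on $C_0^\infty(\R^3;\C^4)$. We fix an isolated eigenvalue $E\in(-1,1)$ of $H_0$ of finite multiplicity, with eigenprojection $\Pi$. The main example is the hydrogen-like ion $V=-Z/|x|$, $0<Z<1$, with the distinguished extension \cite{Th}. In it, $Z$ is the atomic number times the fine structure constant.

For the Schr\"odinger hydrogen atom, the decay of bound states in a weak field was first computed by Oppenheimer \cite{Op}. The resonances were constructed in \cite{GrGr,He}. The asymptotics of their widths and of the perturbation coefficients were proved in \cite{HaSi,BGHS}, by separating variables in parabolic coordinates.

This separation is not available for the Dirac equation. Popov, Mur and Karnakov \cite{PMK,MKP} predicted the relativistic ionization rate by the imaginary time method (see also \cite{MKB} for crossed fields). The resonances have since been computed numerically \cite{MTPS}, and in a soluble one-dimensional model \cite{FLB}. The mathematical theory of Dirac resonances \cite{Se,Pa,Kh,Du} deals with other classes of potentials. The closest work is that of Parisse \cite{Pa}, on the semiclassical limit for smooth potentials. It does not apply here, since on the scale $1/F$ the well shrinks to a point, and the Coulomb tail changes the power of $F$ in the answer. To our knowledge, neither the predicted formula nor a lower bound on the width had been proved.

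Our purpose is to prove this formula for all $0<Z<1$, and to extend it to all excited levels (Theorem \ref{thH}). Both follow from a result for general potentials (Theorem \ref{thG}), in which the negative continuum contributes a second term. We also obtain the large order behaviour of the perturbation series (Theorem \ref{thBW}).

We define the resonances by an exterior distortion \cite{Hu} and read the width from a flux, after comparing the resonant state with a formal solution by means of Agmon estimates \cite{Ag}. This scheme is due to Helffer and Sj\"ostrand \cite{HeSj}. It was carried out for a system with a linear potential, using a complex translation in the field variable, in \cite{GrMa}. We also use two classical devices: going around a turning point in the complex plane, and the parabolic approximation of Leontovich and Fock. The difficulty is that the Coulomb tail is not integrable, so that estimates with an unspecified polynomial loss are useless. We overcome it with a self-similar weight, which absorbs the tail and loses only $F^{-1/10}$. We then return to the real axis, behind the turning point, along a vertical segment on which the equation is a damped wave equation.

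Section 2 introduces the actions and the resonances, and Section 3 contains the results. In Section 4 we reduce the problem to a perturbed heat equation along a complex path. The weighted estimates are proved in Section 5, and the comparison with the heat kernel in Section 6. Section 7 concludes the proofs. Two appendices deal with the distorted operator and with the Coulomb eigenfunctions.

\section{Geometrical Preliminaries}

We set
\begin{equation}\label{const}
\lambda=\sqrt{1-E^2},\quad \eta=\frac{ZE}{\lambda},\quad
\vartheta_\pm=\arccos(\pm E),\quad S_\pm=\vartheta_\pm\mp\lambda E,
\end{equation}
and
$$
w(t)=E+Ft,\qquad \kappa(t)=(1-w(t)^2)^{1/2}.
$$
We use the principal branch, and its boundary value from above for real $t$ with $w(t)>1$. Far from the nuclei the energy shell is $|\xi|^2+1=w(t)^2$. Its two components meet the $t$-axis at the turning points $t_\pm=(\pm1-E)/F$. Between them the momentum is $\pm i\kappa$, and
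$$
2\Big|\int_0^{t_\pm}\kappa\,dt\Big|=\frac{S_\pm}{F}.
$$
Thus $S_+$ is the action for reaching the positive continuum, and $S_-=\pi-S_+$ is the action for reaching the negative one.

By \eqref{assV}, $V$ extends holomorphically in $t$ to
$$
\Sigma=\{|\Re t|\ge4R_0,\ |\Im t|\le|\Re t|/4\}.
$$
There it is $\cO((|y|+|t|)^{-1})$, all its derivatives are bounded, and for $\Re t>0$,
\begin{equation}\label{tail}
|\nabla V|\le\frac C{|t|^2},\qquad
\Big|V+\frac Zt\Big|\le\frac C{|t|^2}+\frac C{|t|}\min\Big(1,\frac{|y|^2}{|t|^2}\Big).
\end{equation}

Let $\chi_0\in C^\infty(\R_+;[0,1])$ vanish on $[0,1]$ and equal $1$ on $[2,\infty)$. We fix $\delta,\theta>0$ such that $\delta$ and $\theta/\delta$ are small enough, depending on $E$. In particular we take $\theta\le\lambda\delta/10$. Consider the curve
\begin{equation}\label{curve}
t(s)=s+i\theta F^{-1}\chi_0(F|s|/\delta),\qquad s\in\R .
\end{equation}
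Let $H^\theta$ be obtained from $H(F)$ by replacing $t$ by $t(s)$ and $D_t$ by $\dot t(s)^{-1}D_s$. Its domain consists of the $u\in L^2(dy\,ds)$ such that $H^\theta u\in L^2$ and $\chi(s)u$ is in the domain of $H_0$ for all $\chi\in C_0^\infty(\R)$ constant near $[-R_0,R_0]$. The same definition, with $\theta=0$, makes $H(F)$ self-adjoint, by the usual cut-off argument. Scalar products are written $(\cdot|\cdot)$.

\begin{proposition}\label{stab}
There is $r_0>0$ such that the following holds for small $F$.
\begin{itemize}
\item[(i)] The spectrum of $H^\theta$ in $\{|z-E|\le r_0\}$ is discrete, and its Riesz projection satisfies $\|P_F-\Pi\|\to0$ as $F\to0$. If $\Ran P_F$ is identified with $\Ran\Pi$ by means of $\Pi$, then $F^{-1}(H^\theta-E)|_{\Ran P_F}$ converges to $-\Pi t\Pi$.
\item[(ii)] These eigenvalues are the poles of the continuation from $\Im z>0$ of $\chi(H(F)-z)^{-1}\chi$, where $\chi=\mathbf 1_{|t|\le\delta/F}$.
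\item[(iii)] The corresponding normalized eigenfunctions satisfy $\|e^{\varepsilon_0(|y|+|s|)}u\|\le C$, with $\varepsilon_0>0$ and $C$ independent of $F$. For any $C_0$, each derivative of $u$ satisfies the same kind of bound on $\{4R_0\le|s|\le C_0/F\}$.
\end{itemize}
\end{proposition}

The proof is in Appendix \ref{appA}. We call these eigenvalues \emph{resonances}, and their eigenfunctions \emph{resonant states}. We need to move the latter off the curve. Put $W=z+Ft-V$.

\begin{lemma}\label{ext}
Let $u$ solve $(\cD-W)u=0$ along a curve in $\Sigma$ that is a smooth graph over a real interval, and let $u$ be smooth with values in the Schwartz space $\mathcal S(\R^2_y)$. Then $u$ extends to a holomorphic $\mathcal S(\R^2)$-valued solution on the part of $\Sigma$ that projects onto this interval. Along a vertical segment of length $d$, the norm of $u$ in $L^2(\R^2)$ changes at most by the factor $e^{d\sup|W|}$.
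\end{lemma}

\begin{proof}
The equation reads $\partial_tu=\mathcal A(t)u$, with
$$
\mathcal A(t)=-i\alpha_3(\alpha_1D_1+\alpha_2D_2+\beta)+i\alpha_3W .
$$
The first term is self-adjoint on $L^2(\R^2)$. Write $t=a+ib$. Then $\partial_bU=i\mathcal AU$ is a symmetric hyperbolic system. It is well posed in $\mathcal S(\R^2)$ and obeys the stated bound. Solve it with $U=u$ on the curve. The function $\partial_aU-\mathcal AU$ vanishes on the curve, and it solves the same system because $\mathcal A$ is holomorphic. Hence it vanishes, and $\partial_bU=i\partial_aU$.
\end{proof}

\section{Main Results}

Let $J_3$ be the total angular momentum about the $t$-axis. If $V$ and $H_0$ are invariant under rotations about this axis, then Proposition \ref{stab} holds in each eigenspace of $J_3$.

By Proposition \ref{stab}, any sequence of normalized resonant states with $F\to0$ has a subsequence that converges in $L^2$. Its limit $\psi$ is an eigenvector of $-\Pi t\Pi$ in $\Ran\Pi$. If $E_1$ is the eigenvalue, the resonances satisfy $z=E+E_1F+o(F)$.

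\begin{theorem}\label{thG}
Consider such a convergent sequence $u\to\psi$. Let $m=0$, or assume rotation invariance and $J_3u=\pm(m+\frac12)u$, with $m$ a non-negative integer. Then the limits
\begin{equation}\label{defA}
A_\pm(k)=\lim_{t\to+\infty}\frac{e^{\lambda t}t^{-\eta}}{m!}\int_{\R^2}(k\cdot y)^m\psi(y,\pm t)\,dy,\qquad k\in\R^2,
\end{equation}
exist, and
$$
-2\Im z=(N_++o(1))\,G_+(F)+(N_-+o(1))\,G_-(F),
$$
where
\begin{align*}
N_\pm&=\frac1{4\pi^2}\int_{\R^2}|A_\pm(k)|^2e^{-|k|^2}dk,\\
G_\pm(F)&=\lambda\Big(\frac F{\vartheta_\pm}\Big)^{m+1}\Big(\frac{2\lambda^2}F\Big)^{2\eta}
\exp\Big(-\frac{S_\pm}F\pm2Z\vartheta_\pm\pm2\lambda E_1\Big).
\end{align*}
\end{theorem}

Now let $V=-Z/|x|$ with $0<Z<1$. The levels are indexed by $j\in\{\frac12,\frac32,\dots\}$ and $n\in\{0,1,\dots\}$. They are given by
$$
K=j+\tfrac12,\quad\gamma=\sqrt{K^2-Z^2},\quad\eta=n+\gamma,\quad
\nu=\sqrt{\eta^2+Z^2},\quad E=\frac\eta\nu .
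$$
This agrees with \eqref{const}, and $\lambda=Z/\nu$. Fix an eigenvalue $m_j$ of $J_3$, with $|m_j|=m+\frac12\le j$. If $n=0$, put $E_1=0$ and $B=1$. If $n\ge1$, put, for $\sigma=\pm1$,
\begin{equation}\label{E1B}
E_1=\sigma\,\frac{3\eta\,|m_j|\sqrt{\nu^2-K^2}}{4Z\,j(j+1)},\qquad
B=\frac12\Big(1-\sigma\sqrt{1-K^2/\nu^2}\Big).
\end{equation}

\begin{theorem}\label{thH}
In the sector $J_3=m_j$, the level $E$ gives one resonance if $n=0$, and one resonance for each $\sigma$ if $n\ge1$. As $F\to0_+$, each of them satisfies $z=E+E_1F+o(F)$ and
\begin{align*}
-2\Im z\sim{}&\frac{B\,(j+|m_j|)!}{2\,m!\,n!\,(j-|m_j|)!\,\Gamma(n+2\gamma+1)}\,
\frac F{\vartheta_+}\Big(\frac F{4\lambda^2\vartheta_+}\Big)^{m}\Big(\frac{4\lambda^3}F\Big)^{2\eta}\\
&\times\exp\Big(-\frac{S_+}F+2Z\vartheta_++2\lambda E_1\Big).
\end{align*}
\end{theorem}

For the ground state we have $\gamma=\sqrt{1-Z^2}$ and $S_+=\arcsin Z-Z\gamma$, and the formula becomes
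\begin{equation}\label{ground}
-2\Im z\sim C_ZF^{1-2\gamma}e^{-S_+/F},\qquad
C_Z=\frac{(4Z^3)^{2\gamma}e^{2Z\arcsin Z}}{2\Gamma(2\gamma+1)\arcsin Z}.
\end{equation}
Let $E+\sum_{\ell\ge1}c_\ell F^\ell$ be the Rayleigh--Schr\"odinger series of this state. By parity, $c_\ell=0$ for odd $\ell$.

\begin{theorem}\label{thBW}
The ground state resonance has this series as its asymptotic expansion. As $\ell\to\infty$ through even values,
$$
c_\ell\sim-\frac{C_Z}\pi\,\frac{\Gamma(\ell+2\gamma-1)}{S_+^{\,\ell+2\gamma-1}} .
$$
In particular, the series diverges for every $F\ne0$.
\end{theorem}

\begin{remark}
With $F=Z^3\mathcal E$ and $Z\to0$, the right-hand side of \eqref{ground} is equivalent to $4Z^2\mathcal E^{-1}e^{-2/(3\mathcal E)}$, which is the non-relativistic width. Since $B>0$, the two resonances with the same $(n,j,m_j)$ have widths of the same order. In the Schr\"odinger case, by contrast, the power of $F$ varies within a level with $m$ fixed.
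\end{remark}

\begin{remark}
One has $S_-<S_+$ exactly when $E<0$, which occurs for extended nuclei of large charge. If $N_->0$, the width of such a level is governed by the negative continuum. For a general $V$ we do not prove that $N_\pm\neq0$. When the relevant coefficient vanishes, Theorem \ref{thG} gives only an upper bound.
\end{remark}

\section{Reduction and WKB Constructions}

We treat each side of the nuclei separately. Say that a function of $y$ is \emph{of order $m$} if its components contain no angular Fourier mode of index $|\ell|<m$. All moments of degree less than $m$ of such a function vanish. Under the hypotheses of Theorem \ref{thG}, $u$ is of order $m$, and so is its holomorphic extension. Sections 4 to 7.1 prove the following statement.

\begin{proposition}\label{flux}
Let $F\to0$ along a sequence, and let $z=E+E_1F+o(F)$ with $E_1\in\R$. Let $u$ solve $(\cD-W)u=0$ along the half-curve \eqref{curve}, $s\ge4R_0$. Assume that $u$ is of order $m$, satisfies the bounds of Proposition \ref{stab}(iii), and converges in $L^2$ to $\psi$. Then $A_+$ exists, and there is $L=L(F)$ with $2\le w(L)\le3$ such that
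\begin{gather}
\int_{\delta/F}^L\|u(\cdot,t)\|^2dt\to0,\label{small}\\
\int_{\R^2}(u|\alpha_3u)(y,L)\,dy=(N_++o(1))\,G_+(F).\label{J}
\end{gather}
\end{proposition}

A prime denotes $\partial_t$, and $\nabla$, $\Delta$ act on $y$ from now on. We work on the part $R\le s\le C_0/F$ of the curve, and on a vertical segment joining it to a real point $L$ with $2\le w(L)\le3$. The constants $C_0$ and $R$ are fixed in Section 5. On these sets $|\kappa|$ is bounded above and below, and $F=\cO(1/|t|)$.

Applying $\cD+W$ to the equation gives
$$
-u''-\Delta u+(1-W^2+i\alpha\cdot\nabla_xW)u=0 .
$$
We rewrite this as $-u''-\Delta u+(\kappa^2+\kappa_1)u=Q_0u$, where
\begin{align*}
\kappa_1&=-2w(z-E)-2Zw/t+iF\alpha_3,\\
Q_0&=-2w(V+Z/t)+(z-E-V)^2+i\alpha\cdot\nabla_xV .
\end{align*}
Define
$$
b=\frac{\kappa'+\kappa_1}{2\kappa},\qquad
\Phi(t)=\lambda R-\eta\log R+\int_R^t(\kappa+b),\qquad v=e^{\Phi}u .
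$$
Then $b=\cO(|t|^{-1})$ and $b'=\cO(|t|^{-2})$. The only non-scalar part of $\Phi$ is $\alpha_3\int_R^tiF/(2\kappa)$, which is bounded. Substitution gives
\begin{equation}\label{eqv}
-v''+2\kappa v'-\Delta v=Qv-2bv',
\end{equation}
with $Q=e^\Phi Q_0e^{-\Phi}+b^2-b'$. By \eqref{tail},
\begin{equation}\label{estQ}
|Q|\le\frac C{|t|^2}+\frac C{|t|}\min\Big(1,\frac{|y|^2}{|t|^2}\Big),
\end{equation}
with $C$ independent of $R$. Also,
\begin{equation}\label{crude}
|e^{\pm\Phi(t)}|\le F^{-C}\exp\Big(\pm\Re\int_0^t\kappa\Big).
\end{equation}
On bounded intervals, $\Phi(t)\to\lambda t-\eta\log t$ as $F\to0$. By Proposition \ref{stab}(iii) and interpolation, it follows that
\begin{equation}\label{conv}
v\to v_0:=e^{\lambda t}t^{-\eta}\psi\quad\text{in }C^1_{\rm loc}([R,\infty);\mathcal S(\R^2)).
\end{equation}

The formal approximation to \eqref{eqv} is the heat equation $2\kappa v'=\Delta v$, whose time variable is
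$$
T(t)=\int_R^t\frac{dt}{2\kappa}.
$$
We record the values of $T$ and $\Phi$ behind the turning point.

\begin{lemma}\label{phase}
If $w(L)=\cosh\xi\in[2,3]$ with $\xi>0$, then $2\Re T(L)=\vartheta_+/F+\cO(1)$, and
$$
(e^{-\Phi(L)})^*\alpha_3e^{-\Phi(L)}=(1+o(1))\Big(\frac{\vartheta_+}F\Big)^{m+1}G_+(F)\,
\frac{\sinh\xi+\alpha_3\cosh\xi}{\sinh\xi},
$$
where the factor $1+o(1)$ is scalar.
\end{lemma}

\begin{proof}
The term $\kappa'/2\kappa$ contributes the factor $\kappa(R)/\sinh\xi$. The other integrands have integrable singularities at $t_+$, so we may integrate them on the real axis. For $t>t_+$ one has $\kappa=-i\sqrt{w^2-1}$. For $t<t_+$ put $w=\cos\varphi$, $\kappa=\sin\varphi$. The point $t=R$ corresponds to $\varphi_R=\vartheta_+-FR/\lambda+\cO(F^2)$. We get
$$
\int_R^LF\kappa^{-1}dt=\varphi_R+i\xi .
$$
This gives $\Re T(L)$. It also shows that the non-scalar part of $\Phi$ contributes $\alpha_3e^{\xi\alpha_3}=\sinh\xi+\alpha_3\cosh\xi$. Next,
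$$
2\int_R^{t_+}\kappa\,dt=\frac{S_+}F-2\lambda R+o(1),\qquad
\Re\Big((z-E)\int_R^L\frac w\kappa\,dt\Big)=\lambda E_1+o(1).
$$
Finally,
\begin{align*}
Z\int_R^{t_+}\frac{w\,dt}{\kappa t}
&=Z\int_0^{\varphi_R}\frac{\cos\varphi\,d\varphi}{\cos\varphi-\cos\vartheta_+}
=Z\varphi_R+\eta\log\frac{\sin\frac12(\vartheta_++\varphi_R)}{\sin\frac12(\vartheta_+-\varphi_R)}\\
&=Z\vartheta_++\eta\log\frac{2\lambda^2}{FR}+o(1).
\end{align*}
The terms in $R$ cancel against $\Phi(R)$, and $\kappa(R)\to\lambda$.
\end{proof}

\section{Agmon Estimates}

We put
$$
\mu=\frac{m+1}2-\frac1{10},\qquad \varepsilon=\frac1{10(m+1)},
$$
and, for a constant $M\ge m+4$ to be chosen,
$$
\cN(t)^2=\int_{\R^2}\big\la y/|t|^{1/2}\big\ra^{2M}\Big(|v'|^2+|\nabla v|^2+\frac{|v|^2}{|t|}\Big)dy .
$$
A solution of order $m$ of the heat equation decays like $t^{-(m+1)/2}$ in $L^2$. We show that, on average, $v$ decays like $t^{-\mu}$.

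\subsection{Preliminaries}
For $s>0$ set
$$
\Psi_0=\frac M2\log\Big(1+\frac{\lambda|y|^2}{2Ms}\Big),\qquad
\rho=\frac{\lambda|y|^2}{2Ms+\lambda|y|^2}\in[0,1).
$$
Direct computation gives
\begin{equation}\label{Psi0}
\begin{gathered}
\partial_s\Psi_0=-\frac{M\rho}{2s},\qquad\nabla\Psi_0=\frac{\lambda(1-\rho)}{2s}\,y,\\
|\nabla\Psi_0|^2=\frac{M\lambda\rho(1-\rho)}{2s},\qquad\Delta\Psi_0=\frac{\lambda(1-\rho)^2}s .
\end{gathered}
\end{equation}

\begin{lemma}\label{osc}
If $f\in\mathcal S(\R^2;\C^4)$ is of order $m$, then
$$
(1-\varepsilon)\|\nabla f\|^2-\|f\nabla\Psi_0\|^2\ge
\frac\lambda s\int\Big(m+\frac9{10}-(m+2)\rho-\Big(1-\frac\varepsilon2\Big)M\rho\Big)|f|^2dy .
$$
\end{lemma}

\begin{proof}
Let $r=|y|$. The angular part of $\|\nabla f\|^2$ is at least $m^2\|f/r\|^2$, and $f(0)=0$ if $m\ge1$. Expanding $\|\partial_rf+(\partial_r\Psi_0-m/r)f\|^2\ge0$ and integrating by parts, we obtain
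$$
\|\nabla f\|^2\ge\int\Big(\Delta\Psi_0+\frac{2m}r\partial_r\Psi_0-|\nabla\Psi_0|^2\Big)|f|^2dy .
$$
Now use \eqref{Psi0} and $(1-\rho)^2+m(1-\rho)\ge m+1-(m+2)\rho$.
\end{proof}

\subsection{Along the distorted curve}
Let $L_1=(4-E)/F$.

\begin{proposition}\label{agmon}
If $M$ and $R$ are large enough, then, uniformly for small $F$,
$$
\int_{R+1}^{L_1}s^{2\mu}\cN(t(s))^2ds\le C .
$$
\end{proposition}

\begin{proof}
Put $p=\dot t/\kappa$ and $q=1/(\kappa\dot t)$. For $s\le2\delta/F$ we have $\kappa=\lambda+\cO(\delta)$ and $\dot t=1+\cO(\theta/\delta)$. For $s\ge2\delta/F$ we have $\dot t=1$ and $\Im w=\theta$, so $\Re\kappa>0$. Therefore
\begin{equation}\label{pq}
\Re p\ge c,\qquad\Re q\ge c\qquad\text{for }R\le s\le C_0/F,
\end{equation}
with $c>0$ independent of $F$. Multiplying \eqref{eqv} by $p$ gives
\begin{equation}\label{eqs}
-q\,v_{ss}+2v_s-p\,\Delta v=pQv+\cO(s^{-1})v_s .
\end{equation}

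\emph{The weight.} Let $\omega$ be a smooth function of $Fs$ that vanishes for $s\le L_1$. We require $0\le\omega\le\frac32\Re\kappa$, with equality on the right for $s\ge L_1+1/F$. In this last region $\Re\kappa\ge\theta$. So we can fix $C_0$ such that $L_2=C_0/F$ satisfies
\begin{equation}\label{L2}
\int_0^{L_2}\omega\,ds\ge\Re\int_0^{t(L_2)}\kappa\,dt+\frac1F .
\end{equation}
Let $\chi(s)$ be supported in $[R,L_2]$, equal to $1$ on $[R+1,L_2-1]$, with bounded derivatives. Set
$$
\Psi=\mu\log s+\Psi_0-C_1Fs-\int_0^s\omega,\qquad f=e^\Psi\chi v .
$$
We choose $M$, then $C_1$, then $R$, and finally take $F$ small. Below, $C$ may depend on $M$, and $C'$ may depend on $M$ and $C_1$. Neither depends on $R$.

We pair the equation for $\chi v$ with $e^{2\Psi}\chi v$ and take real parts. The terms containing derivatives of $\chi$ are $\cO(1)$. Near $s=R$ this follows from Proposition \ref{stab}(iii). Near $s=L_2$ it follows from the same proposition, \eqref{crude} and \eqref{L2}. Integrating by parts, and using $\partial_sq=\cO(F)$, we find
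\begin{multline}\label{form}
\iint\Big\{\Re q\,(f_s+\Psi_sf|f_s-\Psi_sf)+\Re p\,(\nabla f+f\nabla\Psi|\nabla f-f\nabla\Psi)\\
-(2\Psi_s+|pQ|)|f|^2-\frac Cs|f_s-\Psi_sf||f|\Big\}dy\,ds\le\cO(1).
\end{multline}
In the first two terms, $\Re$ applies to the whole product.

\emph{The longitudinal terms.} By the Cauchy--Schwarz inequality, the first term in \eqref{form} is at least
\begin{equation}\label{CS}
\frac15(\Re q)|f_s|^2-\frac54\frac{|q|^2}{\Re q}\Psi_s^2|f|^2 .
\end{equation}
We have $|\Psi_s+\omega|\le C'/s$. On the support of $\omega$ we also have $|q|^2/\Re q=1/\Re\kappa$ and $1/s=\cO(F)$. Hence
$$
2\omega-\frac54\frac{|q|^2}{\Re q}\omega^2-C'\frac\omega s\ge\frac\omega8-C'\frac\omega s\ge0 .
$$
Thus \eqref{form} implies, with a new $c>0$,
\begin{multline}\label{form2}
\iint\Big\{c|f_s|^2+\Re p\,(\nabla f+f\nabla\Psi_0|\nabla f-f\nabla\Psi_0)\\
+\Big(\frac{M\rho-2\mu}s+2C_1F-|pQ|-\frac{C'}{s^2}\Big)|f|^2\Big\}dy\,ds\le\cO(1).
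\end{multline}

\emph{The region $s\ge\delta/F$.} Here $1/s$, $|pQ|$ and $|\nabla\Psi_0|^2$ are at most $CF$. As in \eqref{CS}, the second term of \eqref{form2} is at least $c|\nabla f|^2-CF|f|^2$. For large $C_1$, the integrand is therefore bounded below by
\begin{equation}\label{lower}
c\big(|f_s|^2+|\nabla f|^2+|f|^2/s\big).
\end{equation}

\emph{The region $s\le\delta/F$.} Here $p$ is positive and $\lambda p=1+\cO(Fs)$. The second term of \eqref{form2} equals $p(|\nabla f|^2-|\nabla\Psi_0|^2|f|^2)$. If $R\ge2M/\lambda$, then $\min(1,|y|^2/s^2)\le2\rho$. So \eqref{estQ} gives
$$
|pQ|\le C_Q(s^{-2}+\rho/s),
$$
with $C_Q$ independent of $M$. We keep $\varepsilon p|\nabla f|^2$ and apply Lemma \ref{osc} to the rest. Since $2\mu=m+\frac45$, the coefficient of $|f|^2$ becomes at least
$$
\frac1s\Big(\frac1{10}+\Big(\frac{\varepsilon M}2-m-2-C_Q\Big)\rho\Big)+(2C_1-C)F-\frac{C'}{s^2}.
$$
This is at least $1/(20s)$ if $M$, $C_1$ and $R$ are large. So the lower bound \eqref{lower} holds here too, after integration in $y$.

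For $R+1\le s\le L_1$, the weight $e^\Psi$ is comparable to $s^\mu\la y/s^{1/2}\ra^M$, and $|\Psi_s|+|\nabla\Psi|=\cO(s^{-1/2})$. The proposition follows.
\end{proof}

\subsection{Back to the real axis}
By Proposition \ref{agmon} we can choose $L$, with $2\le w(L)\le3$, such that $\cN(L+i\theta/F)\le CF^{\mu+1/2}$.

\begin{proposition}\label{descent}
One has $\cN(t)\le CF^{\mu+1/2}$ on the whole segment $[L,L+i\theta/F]$. Moreover, \eqref{small} holds.
\end{proposition}

\begin{proof}
Write $t=L+i\theta/F-i\tau$, with $0\le\tau\le\theta/F$. Then \eqref{eqv} becomes
$$
v_{\tau\tau}+2i\kappa v_\tau-\Delta v=\cO(F)v+\cO(F)v_\tau ,
$$
and $\Re(i\kappa)=\Re\sqrt{w^2-1}\ge c>0$. Let $\varrho(y)=\la F^{1/2}y\ra^{2M}$, so that $|\nabla\varrho|\le CF^{1/2}\varrho$. Put
$$
\mathcal E(\tau)=\int\varrho\,\big(|v_\tau|^2+|\nabla v|^2+F|v|^2\big)dy ,
$$
which is comparable to $\cN(t)^2$. For small $F$,
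$$
\frac{d\mathcal E}{d\tau}\le\int\varrho\,\Big(-c|v_\tau|^2+C\big(F|v|+F^{1/2}|\nabla v|\big)|v_\tau|\Big)dy\le CF\mathcal E .
$$
The first assertion follows from Gronwall's lemma.

By \eqref{pq}, $\Re\int_0^{t(s)}\kappa$ increases with $s$. Hence it is at least $\lambda\delta/(2F)$ for $s\ge\delta/F$. Proposition \ref{agmon} and \eqref{crude} then give
$$
\int_{\delta/F}^L\|u(\cdot,t(s))\|^2ds\le F^{-C}e^{-\lambda\delta/F}.
$$
Below this part of the curve we have $|W|\le4$. By Lemma \ref{ext}, passing to the real axis costs at most a factor $e^{8\theta/F}$. Since $\theta\le\lambda\delta/10$, we obtain \eqref{small}.
\end{proof}

Let $\Lambda$ be the path that follows the curve from $R+1$ to $L+i\theta/F$ and then descends to $L$. We have proved
\begin{equation}\label{apriori}
\int_\Lambda|t|^{2\mu}\cN(t)^2|dt|\le C,\qquad\cN(L)\le CF^{\mu+1/2}.
\end{equation}
The function $\Re T$ increases along $\Lambda$. On the curve this follows from \eqref{pq}, and on the segment from $\Re(-i/\kappa)>0$.

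\section{Comparison Between Formal and True Solution}

We write $\hat v(k,t)=\int e^{-ik\cdot y}v(y,t)\,dy$.

\begin{proposition}\label{comp}
The limit $A_+$ exists, it satisfies $(A_+(k)|\alpha_3A_+(k))=0$ for all $k$, and
$$
\big\|\hat v(k,L)-(-i)^mA_+(k)e^{-T(L)|k|^2}\big\|_{L^2(dk)}=o(F^{(m+1)/2}).
$$
\end{proposition}

To prove it, set $Y=v-v'/(2\kappa)$. By \eqref{eqv},
\begin{equation}\label{eqY}
Y'=\frac{\Delta Y}{2\kappa}+\frac{\Delta v'}{4\kappa^2}+g,\qquad
g=\frac{Qv-2bv'}{2\kappa}+\frac{\kappa'v'}{2\kappa^2}.
\end{equation}
All the terms in the first equation are of order $m$. By \eqref{estQ},
$$
|g|\le C|t|^{-2}\la y/|t|^{1/2}\ra^2|v|+C|t|^{-1}|v'| .
$$
If $f$ is of order $m$, then
$$
|\hat f(k)|\le C|k|^m\int|y|^m|f|\,dy\le C|k|^m|t|^{(m+1)/2}\big\|\la y/|t|^{1/2}\ra^{m+2}f\big\| .
$$
Since $M\ge m+4$, we deduce
\begin{equation}\label{pt}
|\hat g|\le C|k|^m|t|^{\frac{m-1}2}\cN,\qquad
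|\hat v'|\le C|k|^m|t|^{\frac{m+1}2}\cN,\qquad
\|g\|\le\frac{C\cN}{|t|}.
\end{equation}
Fix $t_0\ge R+1$, and let $\Lambda_1$ be the part of $\Lambda$ after $\delta/F$. By \eqref{apriori} and the Cauchy--Schwarz inequality,
\begin{equation}\label{ints}
\begin{gathered}
\int_{t_0}^{\delta/F}t^{\frac{m-1}2}\cN\,dt\le Ct_0^{-2/5},\qquad
\int_{t_0}^{\delta/F}t^{\frac{m+1}2}\cN\,dt\le CF^{-3/5},\\
\int_{\Lambda_1}\cN\,|dt|\le CF^{\mu-1/2},
\end{gathered}
\end{equation}
with $C$ independent of $t_0$ and $F$.

\subsection{Near the nuclei}
For $|k|\le1$, define
$$
a_F(k,t)=\frac1{m!}\int(k\cdot y)^mY\,dy,\qquad
a(k,t)=\frac1{m!}\int(k\cdot y)^mv_0\,dy ,
$$
and extend them to all $k$ by homogeneity. The Laplacians in \eqref{eqY} do not contribute to $a_F'$, because the moments of degree $m-2$ vanish. Hence, by \eqref{pt} and \eqref{ints},
$$
|a_F(k,t)-a_F(k,t_0)|\le Ct_0^{-2/5}\qquad(t_0\le t\le\delta/F,\ |k|\le1).
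$$
By \eqref{conv}, $a_F$ tends to $\tilde a:=a-a'/(2\lambda)$ as $F\to0$. So $\tilde a$ has a limit $A$ as $t\to\infty$, and
\begin{equation}\label{limA}
\limsup_{F\to0}|a_F(k,t_0)-A(k)|\le Ct_0^{-2/5}|k|^m .
\end{equation}

Let $\cN_0$ be defined like $\cN$, with $v_0$ in place of $v$. Fatou's lemma gives $\int t^{2\mu}\cN_0^2dt<\infty$. In particular $a$ cannot grow exponentially, so
$$
a(k,t)=2\lambda\int_t^\infty e^{-2\lambda(s-t)}\tilde a(k,s)\,ds .
$$
Thus $a\to A$ and $a'\to0$. This proves that $A_+$ exists and equals $A$.

Now multiply $(\cD+V-E)\psi=0$ by $e^{\lambda t}t^{-\eta}(k\cdot y)^m/m!$ and integrate in $y$. The derivatives in $y$ do not contribute, and we get
$$
-i\alpha_3\big(a'+(\eta/t-\lambda)a\big)+(\beta-E)a=\cO\big(t^{m/2}\cN_0(t)\big).
$$
The right-hand side tends to $0$ along some sequence $t\to\infty$. Hence $(i\lambda\alpha_3+\beta-E)A_+=0$. Pairing with $A_+$ and taking the imaginary part gives $(A_+|\alpha_3A_+)=0$.

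\subsection{Propagation along $\Lambda$}
Put $h=F^{(m+1)/2}$. By \eqref{apriori},
$$
\|Y(\cdot,L)-v(\cdot,L)\|\le ChF^{2/5},\qquad
\|\hat v(\cdot,L)\|_{L^2(|k|\ge F^{1/3})}\le CF^{-1/3}\cN(L)\le ChF^{1/15}.
$$
The function $A_+e^{-T(L)|k|^2}$ is exponentially small on $\{|k|\ge F^{1/3}\}$. It remains to study $\hat Y(k,L)$ for $|k|\le F^{1/3}$. By \eqref{eqY},
\begin{equation}\label{duh}
\hat Y(k,L)=e^{-(T(L)-T(t_0))|k|^2}\hat Y(k,t_0)
+\int_{t_0}^Le^{-(T(L)-T(t))|k|^2}\Big(\hat g-\frac{|k|^2\hat v'}{4\kappa^2}\Big)dt ,
\end{equation}
where the integral is taken along $\Lambda$. We estimate it in $L^2(|k|\le F^{1/3})$.

On $[t_0,\delta/F]$ the exponential is bounded by $e^{-c|k|^2/F}$. Moreover, the norm of $|k|^\ell e^{-c|k|^2/F}$ in $L^2(\R^2)$ is $\cO(F^{(\ell+1)/2})$. By \eqref{pt} and \eqref{ints}, this part contributes at most
$$
Ch\,t_0^{-2/5}+ChF\cdot F^{-3/5}.
$$
On $\Lambda_1$ the exponential is bounded by $1$, and we use Plancherel's formula. This part contributes at most
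$$
C(F+F^{2/3})F^{\mu-1/2}\le ChF^{1/15}.
$$

For fixed $t_0$ we have $T(t_0)=\cO(1)$ and $\hat Y(k,t_0)=(-i)^ma_F(k,t_0)+\cO(|k|^{m+1})$. So the first term of \eqref{duh} differs from $(-i)^ma_F(k,t_0)e^{-T(L)|k|^2}$ by $\cO(hF^{1/2})$. Together with \eqref{limA}, these bounds give
$$
\limsup_{F\to0}h^{-1}\big\|\hat v(k,L)-(-i)^mA_+(k)e^{-T(L)|k|^2}\big\|\le Ct_0^{-2/5}.
$$
Letting $t_0\to\infty$ proves Proposition \ref{comp}.\qed

\section{Completion of the Proofs}

\subsection{The flux}
Since $A_+$ is homogeneous of degree $m$, Proposition \ref{comp} and Lemma \ref{phase} give
$$
\|v(\cdot,L)\|^2=(N_++o(1))(F/\vartheta_+)^{m+1},\qquad
\int(v|\alpha_3v)(y,L)\,dy=o(F^{m+1}).
$$
Inserting $u=e^{-\Phi}v$ and using Lemma \ref{phase} again, we obtain \eqref{J}. This proves Proposition \ref{flux}.

\subsection{Proofs of Theorems \ref{thG} and \ref{thH}}
Let $\cT$ be time reversal, that is, an antiunitary map of $\C^4$ with $\cT\alpha_j=-\alpha_j\cT$ and $\cT\beta=\beta\cT$. The function
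\begin{equation}\label{sharp}
u^\sharp(y,t)=\alpha_3u(y,-t)
\end{equation}
solves the equation with $V$ and $z$ replaced by $-V(y,-t)$ and $-z$. Its flux at $t$ equals the flux of $u$ at $-t$.

The function $\cT u^\sharp(y,\bar t)$ solves the same equation with energy $-\bar z$, and has the opposite flux. It is defined along the right half of the curve \eqref{curve}. So Proposition \ref{flux} applies to it, with $(E,Z,E_1)$ replaced by $(-E,-Z,-E_1)$. This change preserves $\lambda$ and $\eta$, and turns $G_+$ into $G_-$. Hence $A_-$ exists, and at some point $-L_-$ the flux of $u$ equals $-(N_-+o(1))G_-$.

By Lemma \ref{ext}, $u$ solves $(H_0-Ft-z)u=0$ on a neighbourhood of the real slab $\{-L_-\le t\le L\}$. Since $H_0$ is symmetric, Green's formula gives
\begin{equation}\label{green}
-2\Im z\int_{-L_-}^L\|u(\cdot,t)\|^2dt=\Big[\int(u|\alpha_3u)(y,t)\,dy\Big]_{t=-L_-}^{t=L}.
\end{equation}
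The integral on the left tends to $1$, by Proposition \ref{stab}(iii) and by \eqref{small} on both sides. Theorem \ref{thG} follows.

For $V=-Z/|x|$, Appendix \ref{appB} shows that the eigenvalues of $-\Pi t\Pi$ in the sector $J_3=m_j$ are simple, and that they are the numbers $E_1$ of Theorem \ref{thH}. By Proposition \ref{stab}(i), each of them gives exactly one resonance, whose state converges, up to a phase, to the corresponding eigenvector. The value of $N_+$ is given by \eqref{Nplus}, and it is positive. Since $E>0$, we have $G_-=o(G_+)$. Theorem \ref{thH} now follows from Theorem \ref{thG}.

\subsection{Proof of Theorem \ref{thBW}}\label{complex}
We use a dispersion relation, as in \cite{BeWu,BGHS}. The continuation to complex $F$ requires an incoming condition on the side of the negative continuum, so it is not given by $H^\theta$.

We work in the sector $J_3=\frac12$, where the ground level is simple, with normalized eigenvector $\psi_0$. Let $F\ne0$ be small with $\Im F\ge0$, and let $|F|/2\le\varpi\le2|F|$. Denote by $\widetilde H(F)$ the operator obtained from the curve
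\begin{equation}\label{curve2}
t(s)=s+i\theta F^{-1}\sgn(s)\chi_0(\varpi|s|/\delta).
\end{equation}
Parts (i) and (iii) of Proposition \ref{stab} hold for it, uniformly in $F$ and $\varpi$ (see Appendix \ref{appA}). So it has a unique eigenvalue $\tilde z(F)$ near $E$. Two values of $\varpi$ give curves that differ only on a bounded set. By Lemma \ref{ext}, $\tilde z(F)$ does not depend on $\varpi$.

\emph{Holomorphy.} Fix $\varpi$. For $F'$ near $F$, normalize the eigenfunction $u_{F'}$ by $P_Fu_{F'}=u_F$. This is possible because all these projections are close to $\Pi$. By (iii),
$$
(\widetilde H(F)-\tilde z(F'))u_{F'}=(\widetilde H(F)-\widetilde H(F'))u_{F'}=\cO(|F-F'|).
$$
Applying $P_F$, we see that $\tilde z$ is continuous up to the real axis. Applying $1-P_F$, we see that $u_{F'}\to u_F$ as $F'\to F$. This convergence holds first in $L^2$, and then, by interpolation, in weighted Sobolev norms on the regions of (iii). The coefficients of $\widetilde H(F)$ are holomorphic in $F$. So the difference quotients of $\tilde z$ converge, and $\tilde z$ is holomorphic for $\Im F>0$.

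\emph{Expansion.} The Rayleigh--Schr\"odinger coefficients are defined by $\psi_\ell\perp\psi_0$ and
$$
(H_0-E)\psi_\ell=t\psi_{\ell-1}+\sum_{i=1}^\ell c_i\psi_{\ell-i},\qquad\ell\ge1 .
$$
By induction, each $\psi_\ell$ decays exponentially (Step 3 of Appendix \ref{appA}). Cut off $\sum_{\ell\le N}F^\ell\psi_\ell$ to the undistorted region, and apply $\widetilde H(F)-E-\sum_{\ell\le N}c_\ell F^\ell$. The result is $\cO(|F|^{N+1})$. Applying $P_F$ gives
$$
\tilde z(F)=E+\sum_{\ell\le N}c_\ell F^\ell+\cO(|F|^{N+1}).
$$
The same argument applies to the resonance.

\emph{Boundary values.} Let $F>0$ and $\varpi=F$. Proposition \ref{flux} applies to the eigenfunction $u$, and also to $u^\sharp$ defined by \eqref{sharp}. So \eqref{green} gives
$$
-2\Im\tilde z(F)=(N_++o(1))G_+-(N_-+o(1))G_-\sim C_ZF^{1-2\gamma}e^{-S_+/F}.
$$
For $F<0$, the map $u\mapsto\cT\beta u(-y,-\bar t)$ leads to the same problem with field $|F|$ and eigenvalue $\overline{\tilde z(F)}$, in the sector $J_3=-\frac12$. Hence, as $F\to0$ on the real axis,
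\begin{equation}\label{bv}
\Im\tilde z(F)\sim-\tfrac12\sgn(F)\,C_Z|F|^{1-2\gamma}e^{-S_+/|F|}.
\end{equation}

Define $\tilde z$ in the lower half-plane by $\tilde z(\bar F)=\overline{\tilde z(F)}$. Apply Cauchy's formula in the two half-discs of a small radius $F_0$. It shows that
$$
\tilde z(F)-\frac1\pi\int_{-F_0}^{F_0}\frac{\Im\tilde z(x+i0)}{x-F}\,dx
$$
is a Cauchy integral over the circle $|F|=F_0$. Comparing the asymptotic expansions along the imaginary axis, we get
$$
c_\ell=\frac1\pi\int_{-F_0}^{F_0}\Im\tilde z(x+i0)\,x^{-\ell-1}dx+\cO(F_0^{-\ell}).
$$
For any $x_0>0$, the region $|x|\ge x_0$ contributes only $\cO(x_0^{-\ell})$. So the theorem follows from \eqref{bv} and
$$
\int_0^\infty x^{-\ell-2\gamma}e^{-S_+/x}dx=\Gamma(\ell+2\gamma-1)\,S_+^{1-\ell-2\gamma}.\qed
$$

\appendix

\section{Proof of Proposition \ref{stab}}\label{appA}

We treat $H^\theta$ (with $\varpi=F$) and $\widetilde H(F)$ together, and denote either one by $H$.

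Let $u$ be in the domain of $H_0$, and let $\chi$ be bounded and Lipschitz, equal to a constant $c$ near $\{|x|\le R_0\}$. Then $(\chi-c)u$ is in $H^1$ and vanishes near this ball, so it lies in the domain of the minimal operator. Thus $\chi$ preserves the domain of $H_0$, and $[H_0,\chi]=-i\alpha\cdot\nabla_x\chi$.

We use the following gluing argument. Let $\sum\chi_i(s)^2=1$ be a finite partition of unity with $\dot\chi_i=o(1)$. Suppose that, on the support of $\chi_i$, an operator $\mathcal K$ differs by a multiplication operator of norm $o(1)$ from an operator $\mathcal K_i$ with uniformly bounded inverse. Then $\sum\chi_i\mathcal K_i^{-1}\chi_i$ is a left and right inverse of $\mathcal K$ up to $o(1)$. So $\mathcal K$ is invertible, and this sum is its inverse up to $o(1)$.

\emph{Step 1: the operator without $V$.} Call it $H_{\rm f}$. Let $r_0\le\theta/2$ be so small that $E$ is the only point of the spectrum of $H_0$ in $\{|z-E|\le2r_0\}$. We claim that $(H_{\rm f}-z)^{-1}=\cO(1)$ for $|z-E|\le r_0$.

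On $\{|s|<3\delta/\varpi\}$ we compare $H_{\rm f}$ with the operator in which $Ft(s)$ is replaced by $0$ outside this set. This operator, minus $z$, differs from $\cD-E$ by $\cO(\delta+\theta/\delta)$ as a map from $H^1$ to $L^2$. Since $|E|<1$, it is invertible by a Neumann series.

On $\{\pm s>2\delta/\varpi\}$ we compare $H_{\rm f}$ with $\cD-Fs-i\theta$ in the case \eqref{curve}, and with
$$
\cD-(\Re F)s\mp i\big((\Im F)|s|+\theta\big)
$$
in the case \eqref{curve2}. We use maximal domains, in which functions with bounded support in $s$ are dense for the graph norm. The imaginary parts of these operators have a fixed sign and modulus at least $\theta$, and the same holds for their adjoints. So their resolvents at $z$ are bounded by $2/\theta$. Gluing proves the claim.

\emph{Step 2: the Riesz projection.} Take $\chi_1^2+\chi_2^2=1$, with $\chi_1$ supported in $\{|s|\le2|F|^{-1/2}\}$ and $\chi_2$ in $\{|s|\ge|F|^{-1/2}\}$. On these sets, $H-H_0$ and $H-H_{\rm f}$ respectively are $\cO(|F|^{1/2})$. For $|z-E|=r_0$, gluing gives
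$$
(H-z)^{-1}=\chi_1(H_0-z)^{-1}\chi_1+\chi_2(H_{\rm f}-z)^{-1}\chi_2+o(1).
$$
The second term is holomorphic inside the circle. Hence $P_F=\chi_1\Pi\chi_1+o(1)=\Pi+o(1)$. In particular $P_F$ has finite rank, and the spectrum inside the circle is discrete.

\emph{Step 3: decay.} By Step 1, if $R_1$ is large, then $\|f\|\le C\|(H-z)f\|$ for all $f$ in the domain that are supported in $\{|y|+|s|\ge R_1\}$. Apply this to $f=e^\phi\chi u$, where $\chi$ cuts off to this set and $\phi=\min(\varepsilon_0(|y|+|s|),N)$. For small $\varepsilon_0$ the commutator with $e^\phi$ is absorbed. Letting $N\to\infty$ gives the first bound in (iii). The bounds on derivatives follow by elliptic regularity on unit balls.

For $F=0$, the same argument shows that a solution $u\in L^2$ of $(H_0-E)u=g$ decays exponentially if $g$ does.

\emph{Step 4: the first order.} Let $\phi\in\Ran\Pi$ and $u\in\Ran P_F$, both normalized. We cut off $\phi$ to the undistorted region and use its decay. This gives
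$$
(\phi|(H-E)u)=-F(t\phi|u)+\cO(|F|^\infty).
$$
Since $u-\Pi u=o(1)$, this proves the last assertion of (i).

\emph{Step 5: the poles.} In \eqref{curve}, replace $i\theta$ by a parameter $\zeta$ with $|\Re\zeta|<\theta$ and $-r_0/4<\Im\zeta<2\theta$. Take $|z-E|<r_0$ and $\Im z>r_0/2$. Then $\Im(z+\zeta)\ge r_0/4$, so Steps 1 and 2 construct the resolvent as a holomorphic function of $\zeta$. For real $\zeta$, the operator is $H(F)$ written in a new coordinate, which equals $t$ on the support of $\chi$. Therefore
$$
\chi(H^\theta-z)^{-1}\chi=\chi(H(F)-z)^{-1}\chi ,
$$
and the left-hand side gives the continuation. Since $P_F-\Pi$ and $(1-\chi)\Pi$ are small, $\chi$ is injective on $\Ran P_F$, and $P_F\chi$ maps onto $\Ran P_F$. So no pole is lost by the cut-offs.\qed

\section{The Coulomb eigenfunctions}\label{appB}

We use the classical formulas in \cite[\S\S24, 36]{BLP} and \cite[\S7.4]{Th}. Distinct pairs $(n,j)$ give distinct levels, because $K-\gamma\in(0,1)$ is strictly decreasing in $K$. By symmetry we may take $m_j>0$. Let $r=|x|$, and let $\phi$ be the polar angle.

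Let $\Omega_\varkappa$, $\varkappa=\pm K$, be the normalized spherical spinors with indices $(j,m_j)$. We choose phases so that $\Omega_{-\varkappa}=-(\boldsymbol\sigma\cdot x/r)\Omega_\varkappa$, where $\boldsymbol\sigma$ denotes the Pauli matrices. Then
$$
(\Omega_\varkappa|\cos\phi\;\Omega_{-\varkappa})=-\frac{m_j}{2j(j+1)} .
$$
Near the positive $t$-axis, $\Omega_{-K}$ and $-\Omega_K$ have the same leading term $((y_1+iy_2)/r)^m\,\Omega^0$, where $\Omega^0\in\C^2$ satisfies
$$
|\Omega^0|^2=\frac{(j+m_j)!}{4\pi\,4^m\,m!^2\,(j-m_j)!}.
$$

In terms of Laguerre polynomials, put
$$
f_n(r)=\Big(\frac{2\lambda\,n!}{\Gamma(n+2\gamma+1)}\Big)^{1/2}(2\lambda r)^\gamma e^{-\lambda r}L_n^{2\gamma}(2\lambda r),
\qquad d_\varkappa=\Big(\frac{\nu-\varkappa}{4\nu}\Big)^{1/2},
$$
and $f_{-1}=0$. An orthonormal basis of $\Ran\Pi$ in the sector $J_3=m_j$ is given by
$$
\psi_\varkappa=\frac1r\begin{pmatrix}
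\sqrt{1+E}\,(d_\varkappa f_n-d_{-\varkappa}f_{n-1})\,\Omega_\varkappa\\[2pt]
-i\sqrt{1-E}\,(d_\varkappa f_n+d_{-\varkappa}f_{n-1})\,\Omega_{-\varkappa}
\end{pmatrix}.
$$
Here $\varkappa=\pm K$ if $n\ge1$, and $\varkappa=-K$ only if $n=0$.

By parity, the diagonal entries of $\Pi t\Pi$ vanish. The three-term recurrence for Laguerre polynomials gives
$$
2\lambda\int_0^\infty rf_n^2\,dr=2n+2\gamma+1,\qquad
2\lambda\int_0^\infty rf_nf_{n-1}\,dr=-\sqrt{n(n+2\gamma)} .
$$
Since $n(n+2\gamma)=\nu^2-K^2$, we find, for $n\ge1$,
$$
-(\psi_K|t\psi_{-K})=\frac{m_j}{2j(j+1)}\cdot\frac{3\eta\sqrt{\nu^2-K^2}}{2Z}.
$$
So the eigenvectors of $-\Pi t\Pi$ are $\psi=(\psi_{-K}+\sigma\psi_K)/\sqrt2$, with the eigenvalues in \eqref{E1B}. For $n=0$ we have $\psi=\psi_{-K}$ and $E_1=0$.

For $t\to+\infty$ and $|y|=\cO(t^{1/2})$, the leading term of $\psi$ is
$$
t^{\eta-1-m}e^{-\lambda t-\lambda|y|^2/(2t)}(y_1+iy_2)^m\,X,\qquad X\in\C^4 .
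$$
We have $(d_{-K}-\sigma d_K)^2=B$ for $n\ge1$, and $2d_{-K}^2=1=B$ for $n=0$. Therefore
$$
|X|^2=\frac{B\,(2\lambda)^{2\eta+1}\,|\Omega^0|^2}{n!\,\Gamma(n+2\gamma+1)} .
$$
Moreover, $|\psi|\le C|y|^mr^{\eta-1-m}e^{-\lambda r}$ for $r\ge1$. We can thus rescale $y$ by $t^{1/2}$ in \eqref{defA} and apply dominated convergence. This gives
$$
A_+(k)=2\pi\lambda^{-m-1}(k_1+ik_2)^mX .
$$
Hence
\begin{equation}\label{Nplus}
N_+=\pi\,m!\,\lambda^{-2m-2}|X|^2
=\frac{B\,(j+m_j)!\,(2\lambda)^{2\eta}}{2\lambda\,(4\lambda^2)^m\,m!\,n!\,(j-m_j)!\,\Gamma(n+2\gamma+1)} .
\end{equation}

\end{document}
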